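# An elementary proof of the Budney–Kaczynski theorem on bi-filtrations of 2-Morse functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budney and Kaczynski showed that the bi-filtration of a closed manifold by a 2-Morse function changes only at corner and tail points, and changes there by cell attachments. We prove this, including the dimensions of the cells, from one local formula and one compactness argument. The proof uses no flows, collars or corner rounding, and it quotes no cell-attachment theorem.

## 1. The theorem

Let $M$ be a closed smooth manifold of dimension $m\ge 2$. A smooth map $f=(f_1,f_2):M\to\mathbb R^2$ is *2-Morse* if each singular point $p$ is the centre of coordinates in which $f=\Psi(x,q)$, where $\Psi$ is a local diffeomorphism of the plane and

$$q=Q(y)\quad(\text{a fold})\qquad\text{or}\qquad q=w^3+xw+Q(y)\quad(\text{a cusp}).$$

Here $y$ denotes the remaining coordinates and $Q(y)=\sum\pm y_j^2$.

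Put $\gamma=(\gamma_1,\gamma_2)=\Psi(\cdot,0)$. The image of $df_p$ is the line $L_p=\mathbb R\gamma'(0)$. Near a fold, the singular points form the *fold curve* $y=0$, and $\gamma$ parametrizes its image.

Write $\mathbf 1=(1,1)$. When $\mathbf 1\notin L_p$, choose the sign of $q$ so that $\partial\Psi/\partial q$ and $\mathbf 1$ point to the same side of $L_p$. Changing this sign only changes the signs of $Q$ and $w$. The *index* of such a fold is the number of minus signs in $Q$.

Order the plane coordinatewise and let $M_c=\{f\le c\}$, the preimage of the quadrant with vertex $c$. A point $c$ is *regular* if $M_{c'}\subset M_{c''}$ is a homotopy equivalence for all $c'\le c''$ in some neighbourhood of $c$. Otherwise $c$ is *critical*. The critical points are the "singular points of the bi-filtration" of [BK].

* A *corner point* is the image of a fold near which one of $\gamma_1,\gamma_2$ strictly increases and the other strictly decreases.
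* A *vertical tail* is the open ray going up from $f(p)$, where $p$ is a fold at which $\gamma_1$ has a local extremum, possibly non-strict, or a cusp at which $df_1=0$. *Horizontal tails* go to the right and are defined with $\gamma_2$ and $df_2$.

Let $\Sigma$ be the closure of the set of corner points and points on tails. The critical set is closed by definition, so limit points, such as the ends of arcs, must be admitted.

Call a cusp *axial* if $L_p$ is horizontal or vertical. Budney and Kaczynski note after their proof that axial cusps also change the homotopy type, and they exclude them by genericity. We allow them and count their rays as tails. For the maps treated in [BK], every mention of axial cusps below can be ignored.

Finally, put

$$F_c=\max(f_1-c_1,\ f_2-c_2),\qquad\text{so that}\qquad M_{c+t\mathbf 1}=\{F_c\le t\}.$$

A *contact* of $c$ is a zero of $F_c$ that is either a fold at which $F_c$ has a local extremum along the fold curve, or an axial cusp whose tail contains $c$.

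**Theorem.** *Let $f$ be a 2-Morse function.*

**(A)** *Every point outside $\Sigma$ is regular.*

**(B)** *Suppose that the restrictions of $f_1$ and $f_2$ to the fold curves have isolated critical points. Let $c$ be any point that is not the image of an axial cusp. Then $c$ has finitely many contacts. For small $\varepsilon>0$, the space $M_{c+\varepsilon\mathbf 1}$ contains a subspace, consisting of $M_{c-\varepsilon\mathbf 1}$ with one cell attached for each contact, whose inclusion is a homotopy equivalence. The cells have the following dimensions.*

| Contact | Dimension |
|---|---|
| fold of index $k$, minimum along the fold curve (a corner, or a tangency from outside the quadrant) | $k$ |
| fold of index $k$, maximum along the fold curve (a tangency from inside the quadrant) | $k+1$ |
| axial cusp with $df_i=0$ | Morse index of $f_i$ |

This contains Theorems 1.1 and 2.9 and Proposition 2.10 of [BK], in the arXiv numbering. The hypothesis there, that the two heights are Morse on the folds with distinct critical values, implies ours. Section 5 spells out the single-cell statement for an arbitrary direction of crossing.

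## 2. Earlier proofs and what is new

The subject goes back to Smale and Wan; see [W]. For generic $f$, the set $\Sigma$ is the extended Pareto grid of Cerri, Ethier and Frosini [CEF], who showed that it locates the births and deaths of persistent homology. I know two proofs of the cell-attachment theorem.

* Budney and Kaczynski [BK] lift vector fields from the plane to $M$ and round the corner of the quadrant. They treat one kind of tangency by Morse theory, the other by Morse–Bott theory, and cusps by handle cancellation.
* Assif and Baryshnikov [AB] independently gave the simplest proof known to me. They use collaring theorems off the grid, where they even obtain homeomorphisms. On the grid they apply Morse theory for manifolds with boundary to $f_1$ on $\{f_2\le c_2\}$, with an interior case and a boundary case. Their argument is brief because it quotes these theories. It assumes $f$ generic and omits cusps and "pseudocusps".

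What is new here is the proof. At every fold that matters we write

$$f=\gamma(s)+(|u|^2-|v|^2)\,\mathbf 1 .$$

The quadratic term comes out of the maximum defining $F_c$, so corners, both kinds of tail and degenerate tangencies all reduce to one question about a function of one variable. A single deformation lemma, proved in full, then gives both (A) and (B). Only calculus and compactness are used, apart from the Morse lemma at axial cusps. The method also weakens the hypothesis of (B) and covers the ends and intersections of the arcs of $\Sigma$.

Several ideas have precedents. The function $F_c$ comes from the foliation method [BCFGL]. Lemma 1 is a form of the Morse lemma with a parameter. Topological normal forms for maxima and minima of smooth functions appear in [APS, GR]. Cell attachment for topological Morse functions is known [Mo, SYM], and composing local deformations is a device of nonsmooth critical point theory [CDM]. No result from these papers is used.

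## 3. Two lemmas

**Lemma 1.** *Near a singular point $p$ with $\mathbf 1\notin L_p$ there are smooth functions $\mu>0$ and $\nu$ such that*

$$f=\gamma(s)+\mu q\,\mathbf 1,\qquad s=x+\nu q, \tag{1}$$

*and $s$ can replace $x$ as a coordinate. If $p$ is a fold of index $k$, there are smooth coordinates $(s,u,v)$ centred at $p$, with $v\in\mathbb R^k$, in which*

$$f=\gamma(s)+(|u|^2-|v|^2)\,\mathbf 1. \tag{2}$$

*Proof.* The map $(s,\tau)\mapsto\gamma(s)+\tau\mathbf 1$ is a local diffeomorphism. Hence $\Psi(x,q)=\gamma(s)+\tau\mathbf 1$, where $(x,q)\mapsto(s,\tau)$ is a local diffeomorphism that is the identity on $q=0$. Thus $s-x$ and $\tau$ are smooth multiples of $q$, which gives (1). Our sign convention gives $\mu>0$. Since $dq_p=0$, the function $s$ can replace $x$.

At a fold, $\mu q=Q(\sqrt\mu\,y)$. The functions $(s,\sqrt\mu\,y)$ have invertible Jacobian at $p$. Take $(u,v)$ to be $\sqrt\mu\,y$, sorted by the signs in $Q$. ∎

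We use the following immediate consequence of the definition of homotopy equivalence.

> $(*)$ Let $A\subset B$. If a homotopy $H_t$ starts at the identity, maps $A$ into $A$ and $B$ into $B$, and has $H_1(B)\subset A$, then $H_1$ is a homotopy inverse of the inclusion.

Let $F:M\to\mathbb R$ be continuous. In the next two definitions, charts need only be homeomorphisms.

* A *ramp* is an open coordinate box in which $F$ is strictly increasing in the first coordinate.
* A *Morse point of index $k$* is the centre of coordinates $(u,v)\in\mathbb R^{m-k}\times\mathbb R^k$ in which $F=|u|^2-|v|^2$.

**Lemma 2.** *Suppose that $p_1,\dots,p_r$ are Morse points, $r\ge0$, and that every other zero of $F$ lies in a ramp. For small $\varepsilon>0$ let $D_j$ be the disc $\{u=0,\ |v|^2\le\varepsilon\}$ at $p_j$. Then the inclusion*

$$A=\{F\le-\varepsilon\}\cup D_1\cup\dots\cup D_r\ \subset\ B=\{F\le\varepsilon\}$$

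*is a homotopy equivalence.*

Each $D_j$ meets $\{F\le-\varepsilon\}$ exactly in its boundary, so it is an attached cell.

*Proof.* **Squeeze.** Shrink the charts at the $p_j$ to disjoint balls. In each ball choose a continuous, compactly supported $\chi$ with values in $[0,1]$ and equal to $1$ near the centre. Put

$$S_t(u,v)=\big((1-t\chi(u,v))\,u,\ v\big),$$

and let $S_t$ be the identity elsewhere. This homotopy never raises $F$ and fixes the planes $\{u=0\}$. The map $S_1$ sends an open neighbourhood $U$ of $\{p_1,\dots,p_r\}$ into these planes. If $r=0$, then $U=\emptyset$.

**Push.** Given a zero $z\notin U$ of $F$, take a ramp containing it. Choose a continuous $\beta\ge0$ with $\beta(z)>0$ and with compact support in the ramp, missing the $p_j$. Scale $\beta$ so that subtracting $t\beta$ from the first coordinate, for $0\le t\le1$, keeps points in the ramp. Extended by the identity, this *push* is a homotopy of $M$ that strictly lowers $F$ at every point it moves.

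Finitely many of the sets $\{\beta>0\}$ cover the compact set $F^{-1}(0)\setminus U$. Let $P_t$ be the composite of their pushes.

**Compactness.** Consider the compact sets

$$K_\varepsilon=\{z:\ F(z)\le\varepsilon,\quad F(P_1z)\ge-\varepsilon,\quad P_1z\notin U\}.$$

If $z\in K_0$, then $F(z)=0$ and no push moves $z$. So $z$ lies in none of the sets $\{\beta>0\}$, and $P_1z=z\in U$, a contradiction. Thus $K_0$ is empty. The sets $K_\varepsilon$ decrease to $K_0$ as $\varepsilon\downarrow0$, so they are empty for small $\varepsilon$. Hence

$$P_1(B)\subset\{F\le-\varepsilon\}\cup U. \tag{3}$$

Take $\varepsilon$ small enough also that the discs $D_j$ lie in their balls and miss the supports of the pushes. Then $H_t=S_t\circ P_t$ fixes the discs and never raises $F$, so it preserves $A$ and $B$. The planes $\{u=0\}$ lie in $A$, so (3) gives $H_1(B)\subset A$. Apply $(*)$. ∎

## 4. Proof of the theorem

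Fix $c$, write $F=F_c$, and let $p$ be a zero of $F$. Call $i\in\{1,2\}$ *active* at $p$ if $f_i(p)=c_i$.

A *good box* at $p$ is a coordinate box about $p$ in which every active $f_i$ is strictly increasing in the first coordinate. After shrinking, a good box is a ramp for $F_{c'}$ for all $c'$ near $c$. Indeed, if both indices are active, then $F_{c'}$ is a maximum of two strictly increasing functions. If only $i$ is active, then $F_{c'}=f_i-c_i'$ near $p$.

Call $p$ *free* if some tangent vector $\xi$ at $p$ has $df_i(\xi)>0$ for every active $i$, and *stuck* otherwise. A free point has a good box: take $\xi$ as the first coordinate direction. At a stuck point $\mathbf 1$ is not in the image of $df_p$, so $p$ is singular and Lemma 1 applies.

### Proof of (A)

Let $c\notin\Sigma$. We show that every zero $p$ of $F$ has a good box. We may assume that $p$ is stuck.

First, $p$ is not a cusp. At a stuck cusp, either $df_i=0$ for an active $i$, or $f(p)=c$ and $L_p$ has negative slope. In the first case $c$ lies in the closure of a tail. In the second, the folds approaching $p$ also have negative slope, so $c$ is a limit of corner points.

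So $p$ is a fold. If $i$ is active, then $\gamma_i$ has no local extremum in some interval about $0$, since otherwise tails would come arbitrarily close to $c$. Hence $\gamma_i$ is injective on that interval, and so strictly monotone. If both indices are active, then $\gamma_1$ and $\gamma_2$ are monotone in the same sense, since $c$ is not a corner point. By (2), the coordinates $(\pm s,u,v)$ give a good box.

Now take the homotopy $P_t$ from the proof of Lemma 2, with $r=0$ and with these boxes as ramps. It uses finitely many of them, so it never raises $F_{c'}$ when $c'$ is near $c$. For $c'\le c''$ near $c$ it therefore preserves $M_{c'}$ and $M_{c''}$, and (3) gives

$$P_1(M_{c''})\subset P_1(M_{c+\varepsilon\mathbf 1})\subset M_{c-\varepsilon\mathbf 1}\subset M_{c'}.$$

By $(*)$, $c$ is regular. ∎

### Proof of (B)

At any singular point $p$, the restriction of $f_i-f_i(p)$ to the singular set has an isolated zero. At a fold this follows from the hypothesis. At a cusp the restriction is $\Psi_i(-3w^2,-2w^3)-\Psi_i(0)$, which vanishes to order $2$ or $3$. The singular set is compact, so it contains only finitely many zeros of $F$. In particular there are finitely many contacts.

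By Lemma 2, it remains to show that each contact is a Morse point of the stated index, and that every other zero lies in a ramp.

A free point lies in a ramp and is not a contact. Indeed, at a free fold $df(\xi)$ is a multiple of $\gamma'(0)$, so $F$ is strictly monotone along the fold curve. Cusp contacts are stuck by definition.

Let $p$ be a stuck fold. By (2),

$$F=g(s)+|u|^2-|v|^2,\qquad g(s)=\max_i\,(\gamma_i(s)-c_i).$$

Here $g$ is the restriction of $F$ to the fold curve. On each side of $0$ it agrees locally with one of the functions $\gamma_i-c_i$, because $\gamma_1'(0)\ne\gamma_2'(0)$. By hypothesis it is therefore strictly monotone on each side. There are two possibilities.

* If $g$ is monotone through $0$, then $p$ is not a contact, and $(\pm s,u,v)$ gives a ramp.
* Otherwise $g$ has a strict extremum at $0$, and $p$ is a contact. Replace $s$ by the continuous coordinate $\sigma=\operatorname{sgn}(s)\sqrt{|g(s)|}$. Then
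$$F=\pm\sigma^2+|u|^2-|v|^2 .$$
So $p$ is a Morse point, of index $k$ for a minimum and $k+1$ for a maximum.

This finishes the proof unless some cusp is stuck. That happens only in two exceptional situations.

*The point $c$ lies on the tail of an axial cusp $p$.* Near $p$ we have $F=\Psi_i(x,q)-c_i$, where $\partial\Psi_i/\partial x$ vanishes at $0$. The quadratic part of $F$ is $ax^2+b\,(xw+Q(y))$ with $b\ne0$, which is nondegenerate. The Morse lemma [Mi, Lemma 2.2] says that near a nondegenerate critical point a smooth function is a constant plus $|u|^2-|v|^2$ in suitable coordinates. So the contact $p$ is a Morse point of the stated index.

*The point $c$ is the image of a cusp $p$, and $L_p$ has negative slope.* Then $p$ is not a contact, and we need a ramp. Use (1) and the coordinates $(s,w,y)$. On $s=0$ we have $x=-\nu q$, so $(1+\nu w)\,q=w^3+Q(y)$. Hence, on $s=0$,

$$f_1-c_1=f_2-c_2=\mu q=\lambda(w,y)\,\big(w^3+Q(y)\big)$$

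with $\lambda$ smooth and positive. Replacing $(w,y)$ by $(\lambda^{1/3}w,\lambda^{1/2}y)$, we may assume $\lambda=1$.

Near $p$ the derivatives $\partial f_1/\partial s$ and $\partial f_2/\partial s$ have opposite signs, so $F$ strictly increases as $s$ moves away from $0$ in either direction. Thus

$$\sigma=\operatorname{sgn}(s)\,\big(F(s,w,y)-F(0,w,y)\big)$$

is continuous and strictly increasing in $s$, and can replace $s$ as a coordinate. Now $F=w^3+|\sigma|+Q(y)$, which gives a ramp with first coordinate $w$. ∎

## 5. Single cells and arbitrary crossings

Assume the hypothesis of (B).

**Single cells.** Each corner arc and each tail through $c$ supplies one contact. The only other possible contacts are folds at which a tail begins at $c$. So (B) attaches exactly one cell at a point that lies on just one corner arc or tail and is not the end of another. The assumption of distinct critical heights in [BK] ensures that the tails of different folds do not overlap. Where arcs cross, each attaches its own cell.

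**Any direction of crossing.** By (A) and compactness, $M_{c'}\subset M_{c''}$ is a homotopy equivalence whenever $c'\le c''$ and the segment between them misses $\Sigma$.

Suppose that, in a small square with opposite vertices $c\pm\varepsilon\mathbf 1$, the set $\Sigma$ is a single corner arc or tail through $c$. Let $c'\le c''$ be points of the square on opposite sides of it. The segments $[c-\varepsilon\mathbf 1,c']$ and $[c'',c+\varepsilon\mathbf 1]$ miss $\Sigma$. So the outer inclusions in

$$M_{c-\varepsilon\mathbf 1}\subset M_{c'}\subset M_{c''}\subset M_{c+\varepsilon\mathbf 1}$$

are homotopy equivalences. Up to homotopy equivalence, the middle inclusion is therefore the cell attachment of (B).

**The critical set is exactly $\Sigma$.** If (B) applies at $c$ and $c$ has a contact, then $H_*(M_{c+\varepsilon\mathbf 1},M_{c-\varepsilon\mathbf 1})\ne0$ for all small $\varepsilon$, so $c$ is critical. There are only finitely many cusps, so such points are dense in $\Sigma$. The critical set is closed, so it contains $\Sigma$, and by (A) it equals $\Sigma$.

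## References

[AB] M. Assif P K and Y. Baryshnikov, *Biparametric persistence for smooth filtrations*, arXiv:2110.09602.

[APS] A. A. Agrachev, D. Pallaschke and S. Scholtes, *On Morse theory for piecewise smooth functions*, J. Dynam. Control Systems 3 (1997).

[BCFGL] S. Biasotti, A. Cerri, P. Frosini, D. Giorgi and C. Landi, *Multidimensional size functions for shape comparison*, J. Math. Imaging Vision 32 (2008).

[BK] R. Budney and T. Kaczynski, *Bi-filtrations and persistence paths for 2-Morse functions*, arXiv:2110.08227; Algebr. Geom. Topol. 23 (2023).

[CDM] J.-N. Corvellec, M. Degiovanni and M. Marzocchi, *Deformation properties for continuous functionals and critical point theory*, Topol. Methods Nonlinear Anal. 1 (1993).

[CEF] A. Cerri, M. Ethier and P. Frosini, *On the geometrical properties of the coherent matching distance in 2D persistent homology*, arXiv:1801.06636; J. Appl. Comput. Topol. 3 (2019).

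[GR] V. Gershkovich and H. Rubinstein, *Morse theory for Min-type functions*, Asian J. Math. 1 (1997).

[Mi] J. Milnor, *Morse Theory*, Princeton University Press, 1963.

[Mo] M. Morse, *Topologically non-degenerate functions on a compact n-manifold M*, J. Analyse Math. 7 (1959).

[SYM] A. Song, K. M. Yim and A. Monod, *Generalized Morse theory of distance functions to surfaces for persistent homology*, arXiv:2306.14716.

[W] Y.-H. Wan, *Morse theory for two functions*, Topology 14 (1975).
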